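\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sharp separation thresholds for complex potentials]
{Sharp separation thresholds for Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

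\begin{abstract}
We find the optimal constant $\gamma$ in the condition
$|\nabla V|\le\gamma|V|^{3/2}+K$ under which the domain of $-\Delta+V$ in
$L^p(\R^N)$ is $D(\Delta)\cap D(V)$, for complex potentials with values in a
given sector and for $p=2$ or $\max\{2,N\}\le p\le+\infty$. For accretive
potentials in $L^2$ the threshold is $\sqrt2$ if $N\ge2$ and $2\cdot3^{-1/4}$
if $N=1$, whereas earlier results required $\gamma<2-\sqrt2$. These facts
follow from a comparison with inverse square potentials in a real dimension
$k\in[1,N]$, which is sharp precisely when the worst $k$ is an integer.
\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger operators with unbounded complex potentials occur in
superconductivity, in hydrodynamics and in the study of damped waves, and their
spectral theory is by now well developed. (See e.g.\ \cite{AH,BST,GS,KRRS,SS}
and the references therein.) Much of this theory uses an explicit description
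of the domain. The operator $H=-\Delta+V$ is called \emph{separated} in
$L^p(\R^N)$ if
\begin{equation}\label{sep}
u,\ Hu\in L^p(\R^N)\quad\Longrightarrow\quad \Delta u,\ Vu\in L^p(\R^N).
\end{equation}
For $p=2$ this property reduces questions on compactness and Schatten classes
of the resolvent to the selfadjoint operator $-\Delta+|V|$, and it gives
convergence rates for domain truncations, see \cite{KRRS,SS}. The classical
hypothesis leading to \eqref{sep} is the oscillation condition
\begin{equation}\label{osc}
|\nabla V|\le\gamma\,|V|^{3/2}+K,
\end{equation}
where $K$ is arbitrary, but the scale invariant constant $\gamma$ has to be
restricted.

For $V\ge0$ and $p=2$ the right restriction has been known since the 1970s.
Separation holds in all dimensions if $\gamma<2$, and this constant is optimal,
see \cite{EZ,EG2}. In one dimension the relevant value is $4/\sqrt3$, see
\cite{At,EG1}. For $V\ge0$ and $1<p<+\infty$, Okazawa \cite{Ok} obtained the
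sufficient condition $\gamma<2/\sqrt{p-1}$. It was extended to operators with
drift in \cite{MPRS}, where it is also shown to be almost sharp in certain
cases, and to nonautonomous problems in \cite{GLS}.

For complex potentials the optimal restriction has remained unknown, even for
$p=2$. Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl \cite{KRRS} proved
separation in $L^2$ when \eqref{osc} holds for every $\gamma>0$ and the
negative part of $\re V$ is of lower order. Semor\'adov\'a and Siegl
\cite[Assumption~2.1 and Theorem~2.2]{SS} allowed $\gamma<2-\sqrt2$ for
accretive potentials, i.e., for $\re V\ge0$. They note that this number comes
from simple estimates and contrast it with the optimal value $2$ of the
selfadjoint case. The same restriction appears in the recent paper \cite{GS} by
Gerhat and Siegl.

In this paper we determine the optimal constant for potentials with
$|\arg V|\le\omega<\pi$. Let $2\le p\le+\infty$. For a \emph{real} number
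$k\in[1,2p)$ we set $\beta=\frac k2-1$, $\nu=1+k(\frac12-\frac1p)$ and
\begin{equation}\label{Gamma}
\Gamma_k=\Gamma_k(p,\omega)
=\Bigg(2\,\frac{\cos\omega+\sqrt{1-\beta^2\nu^{-2}\sin^2\omega}}
{\nu^2-\beta^2}\Bigg)^{1/2}.
\end{equation}
Suppose that $p=2$ or $p\ge N$. We show in Corollary~\ref{main-cor} that
\emph{$H$ is separated in $L^p(\R^N)$ for all potentials satisfying
$|\arg V|\le\omega$ and \eqref{osc} if and only if
$\gamma<\Gamma_{\min\{N,p\}}$.} Here are some values of this threshold.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
p&N&\omega&\text{threshold}\\ \hline
2&\ge2&\text{any}&2\cos(\omega/2)\\
2&\ge2&\pi/2&\sqrt2\\
2&1&\pi/2&2\cdot3^{-1/4}\\
\ge2&2&\text{any}&\frac{p}{p-1}\cos(\omega/2)\\
+\infty&\text{any}&0&\sqrt{2/N}
\end{array}
\]
The sufficiency of $\gamma<2\cos(\omega/2)$ in $L^2$ persists on arbitrary open
sets and for arbitrary magnetic fields, see Theorem~\ref{L2-thm}.

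The corollary is a special case of a more precise statement. Let $\Gamma$ be
the minimum of $\Gamma_k$ over all real $k\in[1,N]$ with $k<2p$. It exists, for
instance, whenever $\omega\le\pi/2$. Theorem~\ref{sep-thm} gives separation for
$\gamma<\Gamma$, and by Theorem~\ref{sharp-thm} this bound is optimal exactly
when the minimum is attained at an integer. The result also gives new
information for $V\ge0$: among the exponents $p\in[2,+\infty)$, Okazawa's
constant is optimal in $\R^N$ if and only if $p\in\{2,\dots,N\}$. If the
minimizer is not an integer, we only obtain bounds for the threshold, see
Remark~\ref{real-rem}. We do not treat the range $p<2$.

The proofs rest on two weighted estimates and on a rigidity argument. In
Section~\ref{sect-2} we remove the constant $K$ from \eqref{osc} and study the
numbers $\Gamma_k$. Proposition~\ref{Lq-prop} is an estimate in an auxiliary
weighted space $L^q$. It comes from a multiplier whose argument rotates with
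that of $V$, and $q$ is chosen so that nothing is lost for the inverse square
potential. Proposition~\ref{sup-prop} is the corresponding weighted sup-norm
estimate, in which the dimension enters through Hardy's inequality.
Interpolation then leads to the $L^p$ bound. In Section~\ref{sect-4} we
construct the counterexamples. We also show that near equality in
Proposition~\ref{Lq-prop} produces a function $d$ with $|\nabla d|=1$ and
$\Delta d=(k-1)/d$, which can only exist for integer $k$.

Several ingredients have earlier sources. For $V\ge0$, testing the equation
with $V^{p-1}|u|^{p-2}u$ is the method of \cite{GLS,MPRS,Ok}, and the
localization at the length scale $V^{-1/2}$ is used in \cite{GLS,MPRS}.
Multipliers adapted to the imaginary part of $V$ go back to \cite{AH}, and they
are combined with weights in \cite{GS,KRRS}. The positivity of the coefficient
$\kappa$ in Lemma~\ref{identity} is the known angle condition for
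$L^q$-dissipativity, cf.\ \cite{CM}. The parabola behind \eqref{Gamma} is the
one which governs Rellich's inequality in $L^p$, see \cite{MSS}, and our
counterexamples are in the spirit of \cite{EG1} and \cite[Example~3.7]{MPRS}.
Separation under hypotheses of a different type is studied in \cite{Sh}
(reverse H\"older potentials) and in \cite{HN} (conditions on higher
derivatives).

\subsection*{Notations}
Function spaces are complex. For $\xi,\eta\in\C^N$ we put
$\xi\cdot\eta=\sum_j\xi_j\eta_j$ and $|\xi|^2=\xi\cdot\bar\xi$. Open balls are
written as $B(x,r)$, Sobolev spaces as $W^l_p$, and the norm of $L^p$ with
Lebesgue measure as $\|\cdot\|_p$. We use the convention $1/\infty=0$.
Differential operators act in the sense of distributions, and relations
involving gradients of Lipschitz functions hold almost everywhere. The letter
$c$ stands for a positive constant, not necessarily the same at each
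occurrence.

\section{Transformation of the potential and the critical dimension}
\label{sect-2}

Let $\omega\in[0,\pi)$ and $\gamma>0$. We consider the following conditions on
a function $V$ on an open set $\Omega\subset\R^N$. Except for
Lemma~\ref{normal} and Theorem~\ref{L2-thm}, we take $\Omega=\R^N$.
\begin{enumerate}
\item[{\bf (A1)}] $V:\Omega\to\C$ is locally Lipschitz continuous, and
$|\arg V|\le\omega$ wherever $V\ne0$.
\item[{\bf (A2)}] $|\nabla V|\le\gamma|V|^{3/2}+K$ for some constant $K\ge0$.
\end{enumerate}
The set of these potentials is denoted by $\V(\omega,\gamma)$. The subset
$\V_0(\omega,\gamma)$ consists of those which have no zeros and satisfy (A2)
with $K=0$. Writing $\gamma=2a$, the elements of $\V_0(\omega,2a)$ are the
functions
\begin{equation}\label{polar}
V=r^{-2}e^{i\theta}\quad\text{with}\quad r>0,\quad|\theta|\le\omega,\quad
|\nabla r|^2+\tfrac14r^2|\nabla\theta|^2\le a^2,
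\end{equation}
where $r$ and $\theta$ are locally Lipschitz continuous. The first two lemmas
reduce \eqref{sep} to an estimate for test functions and for potentials of the
form \eqref{polar}.

\begin{lem}\label{normal}
Let $V\in\V(\omega,\gamma)$ and $\gamma'>\gamma$. Then, there exists
$\widetilde V\in\V_0(\omega,\gamma')$ such that
$\|V-\widetilde V\|_\infty\le c(\omega,\gamma,\gamma',K)$.
\end{lem}

\begin{proof}
Let $0<\eps<\delta$ and let $P$ be the nearest point projection of $\C$ onto
the disc $\{|z|\le\eps\}$. Let $\chi$ be continuous, equal to $1$ on
$[0,\delta]$, equal to $0$ on $[2\delta,+\infty)$ and affine in between. The map
\[
\Psi(z)=\eps+\chi(|z|)\,(P(z)-\eps)
\]
has Lipschitz constant at most $1+2\eps/\delta$ and leaves the convex sector
$|\arg z|\le\omega/2$ invariant. In this sector we have $\Psi(z)=z$ if
$|z|\le\eps$, and $\re\Psi(z)\ge\eps\cos(\omega/2)$ if $|z|\ge\eps$.

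Set $\rho=\Psi(V^{-1/2})$ where $V\ne0$, and $\rho=\eps$ where $V=0$. Then
$\rho=\eps$ on $\{|V|\le(2\delta)^{-2}\}$, and outside of this set (A2) gives
$|\nabla V^{-1/2}|\le\frac\gamma2+4K\delta^3$. Hence $\widetilde V=\rho^{-2}$
satisfies (A1), has no zeros, and
\[
|\nabla\widetilde V|\le(1+2\eps/\delta)(\gamma+8K\delta^3)\,|\widetilde V|^{3/2}.
\]
The constant is less than $\gamma'$ if we first take $\delta$ and then $\eps$
small. Finally, $\widetilde V=V$ where $|V|\ge\eps^{-2}$, and elsewhere both
functions are bounded by $(\eps\cos(\omega/2))^{-2}$.
\end{proof}

\begin{lem}\label{max-dom}
Let $2\le p\le+\infty$ and $V\in C(\R^N)$. Assume that
$\|Vv\|_p\le C(\|Hv\|_p+\|v\|_p)$ for all $v\in C_c^\infty(\R^N)$. Then, $H$ is
separated in $L^p(\R^N)$, and
\begin{equation}\label{graph}
\|\Delta u\|_p+\|Vu\|_p\le c\,(\|Hu\|_p+\|u\|_p)
\end{equation}
whenever $u,Hu\in L^p(\R^N)$, where $c=c(C,N)$.
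\end{lem}

\begin{proof}
First let $v$ have compact support and $v,\Delta v\in L^p$. If $p=+\infty$,
then $v\in C^1$. For standard mollifiers $\phi_n$, both $V(\phi_n*v)$ and
$\phi_n*(Vv)$ tend to $Vv$ in $L^p$, and their difference equals
$H(\phi_n*v)-\phi_n*Hv$. So the assumed inequality extends to $v$, and
\eqref{graph} holds for $v$. We also have the standard inequality
\begin{equation}\label{interp}
\|\nabla v\|_p\le\eps\|\Delta v\|_p+c\,\eps^{-1}\|v\|_p,\qquad\eps>0,
\end{equation}
which follows from the gradient estimate for the heat semigroup.

Now let $\Lambda:=\|Hu\|_p+\|u\|_p<+\infty$. Then $\Delta u$, and hence
$\nabla u$, belongs to $L^p_\loc$. Fix $n\in\N$ and put $B_j=B(0,n+1-2^{-j})$
and $g_j=\|\nabla u\|_{L^p(B_j)}$ for $j\ge0$. Take
$\eta_j\in C_c^\infty(B_{j+1})$ with $0\le\eta_j\le1$, $\eta_j=1$ on $B_j$,
$|\nabla\eta_j|\le c2^j$ and $|\Delta\eta_j|\le c4^j$. The first part of the
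proof yields
\begin{equation}\label{cutoff}
\|\Delta(\eta_ju)\|_p+\|V\eta_ju\|_p\le c_1(4^j\Lambda+2^jg_{j+1}).
\end{equation}
From \eqref{interp} with $\eps=2^{-j}/(4c_1)$ we infer
$g_j\le\frac14g_{j+1}+c2^j\Lambda$. Since $(g_j)$ is bounded, iteration gives
$g_1\le c\Lambda$ with $c$ independent of $n$. By \eqref{cutoff} for $j=0$ we
get $\|Vu\|_{L^p(B(0,n))}\le c\Lambda$, and we let $n\to+\infty$.
\end{proof}

We next explain the numbers \eqref{Gamma}. Fix $p\in[2,+\infty]$ and, for
$k\in[1,2p)$, set
\[
\sigma=2-\frac kp>0,\qquad\beta=\frac k2-1,\qquad
\nu=\sigma+\beta=1+k\Big(\frac12-\frac1p\Big)\ge1.
\]
Note that $\nu-\beta=\sigma$ and $\nu+\beta=k(1-\frac1p)$ are positive. For
integer $k$, the function $|y|^s$ on $\R^k\setminus\{0\}$ solves
$\Delta u=s(s+k-2)|y|^{-2}u$, and $\re s=\sigma$ is the borderline case for
$|y|^{s-2}$ to belong to $L^p$ near $0$. If $s=\sigma+it$, then
$s(s+k-2)=(\nu+it)^2-\beta^2$ has the argument
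$\arctan\frac{t}{\nu-\beta}+\arctan\frac{t}{\nu+\beta}$. Hence, for each real
$k\in[1,2p)$ there are unique numbers $t\ge0$ and $\Gamma_k>0$, depending
smoothly on $k$, such that
\begin{equation}\label{parabola}
s(s+k-2)=(\nu+it)^2-\beta^2=4\,\Gamma_k^{-2}e^{i\omega},\qquad s=\sigma+it.
\end{equation}
The imaginary part gives $t=2\sin\omega/(\nu\Gamma_k^2)$. The real part then
becomes a quadratic equation for $\Gamma_k^2$, whose positive root is given by
\eqref{Gamma}. We further define $\psi_0$, $M$, $E$, $q$, $\alpha$ and
$\kappa_0$ by
\begin{equation}\label{constants}
\begin{gathered}
\psi_0=\arg(\nu+it),\qquad M=\nu^2-\beta^2\cos^2\psi_0,\qquad
E=\cos\psi_0\cos(\omega-\psi_0),\\
\frac2q=1-\frac\beta\nu\cos^2\psi_0,\qquad\alpha=\sigma q+k-2,\qquad
\kappa_0=q-1-\frac{q^2}4\sin^2\psi_0.
\end{gathered}
\end{equation}
Since $|\beta|<\nu$, we have $M>0$ and $1<q<+\infty$.

\begin{lem}\label{algebra}
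For $k\in[1,2p)$ it holds that $0\le\psi_0\le\omega/2$ and
\begin{gather}
E=\frac14\Gamma_k^2M,\qquad\alpha=\frac{qM}\nu,\qquad
\kappa_0=\frac{q^2M\cos^2\psi_0}{4\nu^2},\label{ids}\\
4E\,\frac{d}{dk}\Gamma_k^{-2}=\nu\Big(1-\frac2p\Big)-\beta\cos^2\psi_0
=2\nu\Big(\frac1q-\frac1p\Big).\label{deriv}
\end{gather}
\end{lem}

\begin{proof}
Subtracting $\beta^2$ from $(\nu+it)^2$ does not decrease the argument, so that
$2\psi_0\le\omega$. We multiply \eqref{parabola} by
$e^{-i\psi_0}\cos\psi_0=\nu/(\nu+it)$ and take real parts. This gives
$M=4E\Gamma_k^{-2}$. The other formulas in \eqref{ids} follow by inserting the
definition of $2/q$ in
\[
\alpha=q\Big(\nu-\beta+\frac{2\beta}q\Big),\qquad
\kappa_0=\frac{q^2}4\Big(\cos^2\psi_0-\Big(1-\frac2q\Big)^2\Big).
\]
The $k$-derivative of $(\nu+it)^2-\beta^2$ is
$2(\nu+it)(\frac12-\frac1p+it')-\beta$. The same multiplication thus leads to
\eqref{deriv}.
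\end{proof}

We call $k$ a \emph{critical dimension} if it minimizes $\Gamma_k$ on
$J=[1,N]\cap[1,2p)$.

\begin{lem}\label{critical}
The following assertions hold.
\begin{enumerate}[(a)]
\item A critical dimension exists if $N<2p$ or $\omega\le\pi/2$. If $p\ge N$ or
$p=2$ or $\omega=0$, then $\min\{N,p\}$ is a critical dimension.
\item Let $k$ be a critical dimension. Then $q\le p$, with equality if $k<N$.
Moreover, $M\ge\frac34\nu$, and $M\ge\nu$ if $N\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the identities
\[
\nu\Big(1-\frac2p\Big)-\beta=2\Big(1-\frac1p\Big)\Big(1-\frac kp\Big),\qquad
\nu-\beta\Big(1-\frac2p\Big)=2-\frac2p.
\]
The expression \eqref{deriv} is positive for $k<p$. This is clear if $k<2$,
where $\beta<0$, and it follows from the first identity otherwise. If $p=2$ or
$\omega=0$, then \eqref{deriv} is negative for $k>p$. Hence the second part of
(a) holds. If $N<2p$, then $J$ is compact. If $N\ge2p$ and $\omega\le\pi/2$,
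then $\Gamma_k^2\ge2\nu^{-1}(\nu^2-\beta^2)^{-1/2}\to+\infty$ as $k\to2p$. This
proves (a).

A critical dimension satisfies $k\ge\min\{N,p\}$. If $k<N$, it is thus an
interior point of $J$, and $q=p$ by \eqref{deriv}. If $k=N\ge2$, then
\eqref{deriv} is nonnegative by minimality, and if $k=N=1$, it is positive. So
$q\le p$ in all cases. For $N\ge2$ we have $\beta\ge0$ and
$\beta\cos^2\psi_0\le\nu(1-\frac2p)$, so that the second identity yields
$M\ge\nu(2-\frac2p)\ge\nu$. For $N=1$ we have $M\ge\nu^2-\frac14\ge\frac34\nu$.
\end{proof}

\section{Operators with complex potential for $\gamma<\Gamma$}
\label{sect-3}

We start with a pointwise identity. In this lemma the exponent $q$ and the
function $\psi$ are arbitrary.

\begin{lem}\label{identity}
Let $1<q<+\infty$, let $W>0$ and $\psi$ be real, locally Lipschitz functions
with $|\psi|<\pi/2$, and let $u\in C^1$. Put
\begin{gather*}
m=W(\cos\psi)^{\frac q2-1}e^{-i\psi},\qquad m_1=\re m=W(\cos\psi)^{\frac q2},\\
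L=\nabla\log W,\qquad\kappa=q-1-\tfrac14q^2\sin^2\psi.
\end{gather*}
On $\{u\ne0\}$ write $\nabla u/u=X+iY$ with real vectors $X$ and $Y$, and set
\[
S=X+Y\tan\psi,\qquad Z=Y+\tfrac12\nabla\psi-\tfrac q2S\sin\psi\cos\psi.
\]
Then, on $\{u\ne0\}$ we have
\begin{equation}\label{point-q}
\re\big[\nabla u\cdot\nabla(m|u|^{q-2}\bar u)\big]
=m_1|u|^q\Big(\kappa|S|^2+L\cdot S+\frac{|Z|^2-\frac14|\nabla\psi|^2}{\cos^2\psi}\Big).
\end{equation}
If $q=2$, the function $z=\sqrt{m_1}\,|u|$ satisfies almost everywhere
\begin{equation}\label{point-2}
\re\big[\nabla u\cdot\nabla(m\bar u)\big]\ge|\nabla z|^2
-\frac{|L|^2+|\nabla\psi|^2}{4\cos^2\psi}\,z^2.
\end{equation}
\end{lem}

\begin{proof}
Let $\tau=\tan\psi$. Then $m=m_1(1-i\tau)$,
$\nabla\log m_1=L-\frac q2\tau\nabla\psi$ and
$\nabla(|u|^{q-2}\bar u)=|u|^{q-2}\bar u\,((q-1)X-iY)$. The left hand side of
\eqref{point-q}, divided by $m_1|u|^q$, is therefore equal to
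\[
(q-1)|X|^2+|Y|^2+(q-2)\tau X\cdot Y+S\cdot\big(L-\tfrac q2\tau\nabla\psi\big)
+(1+\tau^2)Y\cdot\nabla\psi.
\]
Inserting $X=S-\tau Y$, we obtain
\[
(q-1)|S|^2+L\cdot S-q\tau S\cdot\big(Y+\tfrac12\nabla\psi\big)
+(1+\tau^2)\Big(\big|Y+\tfrac12\nabla\psi\big|^2-\tfrac14|\nabla\psi|^2\Big),
\]
and \eqref{point-q} follows by completing the square.

For $q=2$ we have $\kappa=\cos^2\psi$. With $T=S\cos^2\psi+\frac12L$, the
bracket in \eqref{point-q} becomes
\[
(1+\tau^2)\big(|T|^2+|Z|^2-\tfrac14|L|^2-\tfrac14|\nabla\psi|^2\big).
\]
Moreover, $T-\tau Z=X+\frac12\nabla\log m_1=\nabla z/z$ and
$|T-\tau Z|^2\le(1+\tau^2)(|T|^2+|Z|^2)$. This shows \eqref{point-2} on
$\{u\ne0\}$. Both sides vanish a.e.\ on $\{u=0\}$.
\end{proof}

The main results of this and the next section are proved in the following
setting.

\begin{hyp}\label{hyp}
We have $2\le p\le+\infty$ and $0\le\omega<\pi$, the number $k$ is a critical
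dimension, and $\Gamma=\Gamma_k$. The constants in \eqref{parabola} and
\eqref{constants} are those belonging to $k$.
\end{hyp}

Given $V=r^{-2}e^{i\theta}\in\V_0(\omega,2a)$, from now on we take
$\psi=\psi_0\theta/\omega$, and $\psi=0$ if $\omega=0$. Lemma~\ref{algebra}
gives $\psi_0\le\omega/2$ and $E>0$, so that
$|\theta-\psi|\le\omega-\psi_0<\pi/2$. Using \eqref{polar}, we deduce
\begin{equation}\label{psi}
|\psi|\le\psi_0,\qquad|\nabla r|^2+r^2|\nabla\psi|^2\le a^2,\qquad
\cos\psi\cos(\theta-\psi)\ge E,
\end{equation}
where the last inequality is strict unless $|\theta|=\omega$. The multiplier of
Lemma~\ref{identity} satisfies
\begin{equation}\label{mV}
\re(mV)=\frac{m_1}{r^2\cos^2\psi}\,\cos\psi\cos(\theta-\psi).
\end{equation}
To avoid questions of integrability, we work on an arbitrary ball $B$ and in
the space
\[
\D(B)=\{u\in W^2_l(B)\ \forall\,l<+\infty:\ \Delta u\in L^\infty(B),\
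u=0\text{ on }\partial B\}\subset C^1(\overline B).
\]
Its elements are extended by $0$ outside of $B$. Unless otherwise stated, the
constants $c$ in the next two propositions only depend on $N$, $p$, $\omega$,
$k$ and $a$. In particular, they do not depend on $B$ or $V$.

\begin{prop}\label{Lq-prop}
Assume that Hypothesis~$\ref{hyp}$ holds. Let $V\in\V_0(\omega,2a)$ and
$u\in\D(B)$. Use the notation of Lemma~$\ref{identity}$ with $q$ from
\eqref{constants} and $W=r^{-\alpha}$, and define on $\{u\neq0\}$
\begin{equation}\label{Theta}
\begin{split}
\Theta={}&\kappa\cos^2\psi\,\Big|rS-\frac{\alpha}{2\kappa}\nabla r\Big|^2+r^2|Z|^2\\
&+\big(\cos\psi\cos(\theta-\psi)-E\big)+\big(M-\tfrac14\big)(a^2-|\nabla r|^2).
\end{split}
\end{equation}
Then, $\kappa\ge\kappa_0>0$, the four summands of $\Theta$ are nonnegative, and
\begin{equation}\label{defect}
\int_{\{u\ne0\}}\frac{m_1|u|^q}{r^2\cos^2\psi}
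\Big(\Theta+M\big(\tfrac14\Gamma^2-a^2\big)\Big)\,dx
\le\int_B|m|\,|u|^{q-1}|Hu|\,dx.
\end{equation}
If $2a<\Gamma$, then $H:\D(B)\to L^\infty(B)$ is bijective and
\begin{equation}\label{Lq-est}
\|r^{-\sigma}u\|_{L^q(B,\,r^{-k}dx)}\le c\,\|r^{2-\sigma}Hu\|_{L^q(B,\,r^{-k}dx)}.
\end{equation}
\end{prop}

\begin{proof}
The signs follow from \eqref{ids}, \eqref{psi} and $M\ge\frac34$. The quotient
$4\kappa/\cos^2\psi=q^2-(q-2)^2/\cos^2\psi$ is nonincreasing in $|\psi|$, and so
\eqref{ids} implies
\[
\frac{\alpha^2\cos^2\psi}{4\kappa}\le\frac{\alpha^2\cos^2\psi_0}{4\kappa_0}=M.
\]
Since $L=-\alpha\nabla r/r$, it follows that
\[
r^2\cos^2\psi\,(\kappa|S|^2+L\cdot S)\ge
\kappa\cos^2\psi\,\Big|rS-\frac{\alpha}{2\kappa}\nabla r\Big|^2-M|\nabla r|^2.
\]
From \eqref{psi} and \eqref{ids} we also get
\[
E-M|\nabla r|^2-\tfrac14r^2|\nabla\psi|^2
\ge M\big(\tfrac14\Gamma^2-a^2\big)+\big(M-\tfrac14\big)(a^2-|\nabla r|^2).
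\]
For $\eps>0$, the function $\varphi=m\max\{|u|,\eps\}^{q-2}\bar u$ is Lipschitz
continuous and vanishes on $\partial B$. Hence,
\[
\re\int_B\varphi\,Hu\,dx=\int_B\re[\nabla u\cdot\nabla\varphi+Vu\varphi]\,dx.
\]
By \eqref{point-q}, \eqref{mV} and the two preceding inequalities, on
$\{|u|>\eps\}$ the last integrand dominates the one on the left of
\eqref{defect}. On $\{|u|\le\eps\}$ it is at least
\[
\eps^{q-2}\big(m_1|\nabla u|^2-|\nabla m|\,|u|\,|\nabla u|-|mV|\,|u|^2\big)
\ge-C\eps^q,
\]
where $C$ depends on $B$ and $V$, but not on $\eps$. Letting $\eps\to0$ and
using monotone convergence for the term with $\Theta$, we arrive at
\eqref{defect}.

Let $2a<\Gamma$. Both $m_1$ and $|m|$ are comparable to $r^{-\alpha}$, and
$\alpha+2=\sigma q+k$. So \eqref{defect} yields
\[
\int_B|r^{-\sigma}u|^q\,r^{-k}dx\le
c\int_B|r^{-\sigma}u|^{q-1}\,|r^{2-\sigma}Hu|\,r^{-k}dx,
\]
and H\"older's inequality gives \eqref{Lq-est}. In particular, $H$ is injective
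on $\D(B)$. As $V$ is bounded on $B$, its surjectivity follows from the Fredholm
alternative and elliptic regularity.
\end{proof}

If $q=p$, then \eqref{Lq-est} is already the desired bound. Otherwise $k=N$ and
$q<p$, and we need a second estimate with the same power of $r$.

\begin{prop}\label{sup-prop}
Assume that Hypothesis~$\ref{hyp}$ holds with $k=N$. Let $2a<\Gamma$ and
$V\in\V_0(\omega,2a)$. Then,
\begin{equation}\label{sup-est}
\|r^{-\sigma}u\|_{L^\infty(B)}\le c\,\|r^{2-\sigma}Hu\|_{L^\infty(B)},
\qquad u\in\D(B).
\end{equation}
\end{prop}

\begin{proof}
Suppose that $|Hu|\le r^{\sigma-2}$ in $B$ and let $x_0\in B$. We have to bound
$r(x_0)^{-\sigma}|u(x_0)|$. The assumptions and this quantity are preserved if
we replace $V$ and $u$ by $\lambda^2V(x_0+\lambda\,\cdot)$ and
$\lambda^{-\sigma}u(x_0+\lambda\,\cdot)$, and change $B$ accordingly. So we may
assume that $x_0=0$ and $r(0)=2a$. Put
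\[
D=B(0,1),\qquad R(x)=a(2+|x|),\qquad\xi=r/R.
\]
Since $|\nabla r|\le a$, we have $0<\xi\le1$ on $\R^N$ and $a\le r\le3a$ on $D$.
Let $g=\bar u$ on $D$ and $g=0$ elsewhere, and let $v\in\D(B)$ solve $Hv=g$.
For a positive, locally Lipschitz weight $W$ we test this equation with
$We^{-i\psi}\bar v$. Formulas \eqref{point-2}, \eqref{psi} and \eqref{mV} show
that $z=(W\cos\psi)^{1/2}|v|$ satisfies
\begin{equation}\label{energy}
\int_B|\nabla z|^2dx+\int_B\frac{z^2}{r^2\cos^2\psi}
\Big(E-\frac{r^2}4\big(|L|^2+|\nabla\psi|^2\big)\Big)dx\le\int_DW|v|\,|g|\,dx.
\end{equation}
We divide the rest of the argument into three steps.

\emph{Step 1.} We first take $W=1$. Because
$E>Ma^2\ge\frac34a^2$ and $r|\nabla\psi|\le a$, estimate \eqref{energy} implies
\begin{equation}\label{local-v}
\|v\|_{L^2(D)}\le c\,\|g\|_2.
\end{equation}
This bound will control the error term in the following Hardy inequality, which
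is valid in every dimension. The vector field $F=\beta x/\max\{1,|x|^2\}$ is
Lipschitz continuous, and $\Div F-|F|^2=\beta^2|x|^{-2}\ge a^2\beta^2R^{-2}$ for
$|x|>1$, since $2\beta=N-2$. Expanding $\int|\nabla z+Fz|^2dx\ge0$, we find
\begin{equation}\label{hardy}
\int_{\R^N}|\nabla z|^2dx\ge a^2\beta^2\int_{\R^N}\frac{z^2}{R^2}\,dx-c\int_Dz^2dx
\end{equation}
for every real Lipschitz function $z$ with compact support.

\emph{Step 2.} We now choose a growing weight. Since $a^2M<E$, we can fix
$\mu>\nu$ such that $M_\mu:=\mu^2-\beta^2\cos^2\psi_0$ satisfies $a^2M_\mu<E$.
Let $j=\max\{1,2-2\sigma\}$. Lemma~\ref{critical}(b) shows that $j^2<4M$: for
$N=1$ we have $j=1$ and $M\ge\frac34$, and for $N\ge2$ we have $j<2$ and
$M\ge1$. So there is $\xi_0\in(0,1)$ with $(j+(2\mu+j)\xi_0)^2\le4M$. We set
\[
W=R^{2\mu}\max\{\xi,\ \xi_0^{1+j}\xi^{-j}\}
\]
and claim that
\begin{equation}\label{weight}
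\frac{r^2}4\big(|L|^2+|\nabla\psi|^2\big)-a^2\beta^2\xi^2\cos^2\psi_0\le a^2M_\mu.
\end{equation}
On $\{\xi\le\xi_0\}$ we have $rL=-j\nabla r+(2\mu+j)\xi\nabla R$. By \eqref{psi}
and $j\ge1$, the vector $(rL,r\nabla\psi)\in\R^{2N}$ has length at most
$a(j+(2\mu+j)\xi_0)\le2a\sqrt M$, and \eqref{weight} holds. On $\{\xi>\xi_0\}$
we have $rL=\nabla r+(2\mu-1)\xi\nabla R$, and the length is at most
$a(1+(2\mu-1)\xi)$. There the left hand side of \eqref{weight} is bounded by
$a^2h(\xi)$, where
\[
h(\xi)=\tfrac14\big(1+(2\mu-1)\xi\big)^2-\beta^2\xi^2\cos^2\psi_0.
\]
For $0\le\xi\le1$, Lemma~\ref{critical}(b) gives
\[
h'(\xi)\ge2\xi\big(\mu(\mu-\tfrac12)-\beta^2\cos^2\psi_0\big)
\ge2\xi\big(M-\tfrac\nu2\big)\ge0.
\]
Thus $h(\xi)\le h(1)=M_\mu$, which proves \eqref{weight}.

We insert \eqref{hardy} and \eqref{weight} in \eqref{energy} and use
$\cos\psi\ge\cos\psi_0$. Since $W\le c$ on $D$, estimate \eqref{local-v} leads to
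\begin{equation}\label{decay}
(E-a^2M_\mu)\int_BWr^{-2}|v|^2dx\le c\int_D\big(|v|\,|g|+|v|^2\big)dx
\le c\,\|g\|_2^2.
\end{equation}

\emph{Step 3.} From $j+2\sigma-2\ge0$ and $2\nu=2\sigma+N-2$ we deduce
\[
W^{-1}r^{2\sigma-2}\le c\,\xi^{j+2\sigma-2}R^{2\sigma-2-2\mu}
\le c\,R^{-N-2(\mu-\nu)},
\]
and the last function is integrable on $\R^N$. Green's formula, the
Cauchy--Schwarz inequality and \eqref{decay} now yield
\[
\|g\|_2^2=\int_Bu\,Hv\,dx=\int_Bv\,Hu\,dx\le\int_B|v|\,r^{\sigma-2}dx\le c\,\|g\|_2.
\]
This means that $\|u\|_{L^2(D)}\le c$.

On $B\cap D$ we have $|\Delta u|\le c(|u|+1)$. As in the proof of Kato's
inequality, we multiply $-\Delta u$ by $\phi\bar u(|u|^2+\eps)^{-1/2}$, where
$0\le\phi\in C_c^\infty(D)$, integrate by parts over $B$, take real parts and
let $\eps\to0$. It follows that $|u|$, extended by zero, is a weak subsolution
of $-\Delta w=c(w+1)$ in $D$. Such subsolutions satisfy
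$\sup_{B(0,1/4)}w\le c(\|w\|_{L^2(D)}+1)$, see \cite[Theorem~8.17]{GT}. (For
$N=1$ one can add a dummy variable.) Hence $|u(0)|\le c$.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{sep-thm}
Assume that Hypothesis~$\ref{hyp}$ holds. Let $\gamma<\Gamma$ and
$V\in\V(\omega,\gamma)$. Then, $H$ is separated in $L^p(\R^N)$, and
\eqref{graph} holds with $c=c(N,p,\omega,\gamma,K)$. In particular, for
$p<+\infty$ the maximal domain of $H$ is $\{u\in W^2_p(\R^N):Vu\in L^p(\R^N)\}$.
\end{thm}

\begin{proof}
In view of Lemmas~\ref{normal} and \ref{max-dom}, it is enough to show that
\begin{equation}\label{apriori}
\|Vu\|_p\le c\,\|Hu\|_p,\qquad u\in C_c^\infty(\R^N),
\end{equation}
for $V\in\V_0(\omega,2a)$ and $2a<\Gamma$. Take a ball $B$ containing the
support of $u$. Since $\sigma+\frac kp=2$, inequality \eqref{apriori} is
\eqref{Lq-est} with $p$ in place of $q$. If $q=p$, we are done. Otherwise
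$k=N$ and $q<p$ by Lemma~\ref{critical}(b). Due to \eqref{Lq-est} and
\eqref{sup-est}, the linear map $f\mapsto r^{-\sigma}H^{-1}(r^{\sigma-2}f)$ on
$L^\infty(B)$ is then bounded by $c$ in the norms of $L^q(B,r^{-N}dx)$ and of
$L^\infty(B)$. The Riesz--Thorin theorem gives \eqref{apriori}. The last
assertion follows from the Calder\'on--Zygmund inequality.
\end{proof}

For $p=k=2$ we have $q=2$ and $\psi=\theta/2$, and the argument becomes so short
that it carries over to the setting of \cite{KRRS,SS}. Let $\Omega\subset\R^N$
be open, $A\in L^2_\loc(\Omega,\R^N)$ and $\nabla_A=\nabla-iA$. We denote by
$\cH$ the closure of $C_c^\infty(\Omega)$ for the norm
$\|\nabla_Au\|_2+\|(1+|V|)^{1/2}u\|_2$.

\begin{thm}\label{L2-thm}
Let $V$ satisfy {\rm (A1)} and {\rm (A2)} on $\Omega$ with
$\gamma<2\cos(\omega/2)$. Assume that $u\in\cH$ and $f\in L^2(\Omega)$ satisfy
\[
\int_\Omega\big(\nabla_Au\cdot\overline{\nabla_A\varphi}+Vu\bar\varphi\big)dx
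=\int_\Omega f\bar\varphi\,dx,\qquad\varphi\in\cH.
\]
Then, $\|Vu\|_2\le c(\omega,\gamma,K)\,(\|f\|_2+\|u\|_2)$.
\end{thm}

\begin{proof}
By Lemma~\ref{normal} we may suppose that $V\in\V_0(\omega,\gamma)$. For
$\eps>0$, the function $m=(r+\eps)^{-2}e^{-i\theta/2}$ is bounded, and
$|\nabla m|\le\gamma|m|\,|V|^{1/2}$ by \eqref{polar}. Hence
$\varphi=\bar mu$ belongs to $\cH$. With $b=\cos(\omega/2)$ we have
$\re m\ge b|m|$ and $\re(mV)\ge b|m|\,|V|$. Taking real parts and using
$|V|\ge|m|$, we obtain
\begin{align*}
\|f\|_2\|mu\|_2&\ge\int_\Omega|m|\big(b|\nabla_Au|^2
-\gamma|V|^{1/2}|u|\,|\nabla_Au|+b|V|\,|u|^2\big)dx\\
&\ge\Big(b-\frac{\gamma^2}{4b}\Big)\|mu\|_2^2.
\end{align*}
It remains to let $\eps\to0$.
\end{proof}

\section{Operators with complex potential for $\gamma\ge\Gamma$}
\label{sect-4}

We first show that each integer dimension is an obstruction, including the
endpoint $\gamma=\Gamma_k$. The potential in the example even has constant
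argument.

\begin{prop}\label{example}
Let $2\le p\le+\infty$ and $0\le\omega<\pi$, and let $k\in J$ be an integer.
Then, there exists $V\in\V_0(\omega,\Gamma_k)$ with $\inf|V|>0$ such that $H$
is not separated in $L^p(\R^N)$.
\end{prop}

\begin{proof}
Let $a=\Gamma_k/2$. Write $x=(y,y')\in\R^k\times\R^{N-k}$ and
$\varrho_n=|y-3ne_1|$ for $n\in\N$. The function
\[
r(x)=a\min\Big\{1,\ \inf_{n\in\N}\max\{\varrho_n,e^{-2n}\}\Big\}
\]
is positive and has Lipschitz constant $a$. So $V=e^{i\omega}r^{-2}$ belongs to
$\V_0(\omega,\Gamma_k)$. By \eqref{parabola}, $V=s(s+k-2)\varrho_n^{-2}$ where
$e^{-2n}<\varrho_n<1$. Fix nonzero functions $\chi\in C_c^\infty((-2,-1))$ and
$\zeta\in C_c^\infty(\R^{N-k})$, where $\zeta=1$ if $k=N$, and put
\[
u_n(x)=\varrho_n^{\,s}\,\chi(n^{-1}\log\varrho_n)\,\zeta(y').
\]
These test functions have disjoint supports, and
\[
Hu_n=-\varrho_n^{\,s-2}\Big(\frac{2s+k-2}{n}\chi'+\frac1{n^2}\chi''\Big)\zeta
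-\varrho_n^{\,s}\chi\,\Delta\zeta.
\]
We have $|\varrho_n^{\,s-2}|=\varrho_n^{-k/p}$, and $\varrho_n\le e^{-n}$ on the
support of $u_n$. Polar coordinates thus give
\[
\|Vu_n\|_p=c_0\,n^{1/p},\qquad\|Hu_n\|_p+\|u_n\|_p\le c\,n^{1/p-1},
\]
with constants $c_0,c>0$ independent of $n$. Consequently, the series
$u=\sum_{j\ge1}j2^{-j/p}u_{2^j}$ converges in the graph norm of $H$, but
$\|Vu\|_p\ge c_0j$ for every $j$.
\end{proof}

The function $u$ just constructed lies in the domain of every closed
realization of $H$ which is defined on test functions. So the example also
applies to the operators considered in \cite{GS,SS}. If the critical dimension
is not an integer, no such example exists.

\begin{prop}\label{rigid}
Assume that Hypothesis~$\ref{hyp}$ holds and that $k\notin\N$. Then, there are
$\gamma>\Gamma$ and $c>0$ such that \eqref{apriori} holds for all
$V\in\V_0(\omega,\gamma)$.
\end{prop}

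\begin{proof}
Since $k<N$, we have $p=q<+\infty$ and $\alpha=2p-2$. Put $a=\Gamma/2$ and
$a_n=a+1/n$. If the assertion is false, there are
$V_n=r_n^{-2}e^{i\theta_n}\in\V_0(\omega,2a_n)$ and $u_n\in C_c^\infty(\R^N)$
such that $\|V_nu_n\|_p=1$ and $\|H_nu_n\|_p\to0$, where $H_n=-\Delta+V_n$. We
attach the index $n$ to the quantities of Proposition~\ref{Lq-prop} formed with
$V_n$, $a_n$ and $u_n$, and set $\Theta_n=0$ where $u_n=0$. We derive a
contradiction in three steps.

\emph{Step 1.} The factor in front of the bracket in \eqref{defect} is
comparable to $|V_nu_n|^p$, and the right hand side is at most
$c\|H_nu_n\|_p$. Therefore,
\[
e_n:=\Theta_n|V_nu_n|^p+|H_nu_n|^p\qquad\text{satisfies}\qquad
\eps_n:=\frac1n+\int_{\R^N}e_n\,dx\to0.
\]
We apply Lemma~\ref{select} with $\varrho=r_n/(4a_1)$, $g=|V_nu_n|^p$ and
$h=g+e_n/\eps_n$. By a translation and a dilation as in the proof of
Proposition~\ref{sup-prop}, we transform the two selected balls into $B(0,1)$
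and $B(0,2)$. Under this change $\Theta_n$ is invariant, and $g$ and $e_n$ are
multiplied by the same factor. We now have $r_n(0)=4a_1$, and hence
$2a_1\le r_n\le6a_1$ on $B(0,2)$. After multiplying $u_n$ by a constant, we
obtain
\begin{gather*}
\|u_n\|_{L^p(B(0,1))}=1,\qquad\|u_n\|_{L^p(B(0,2))}\le c,\\
\int_{B(0,2)}\big(\Theta_n|u_n|^p+|H_nu_n|^p\big)dx\to0.
\end{gather*}
By interior regularity $(u_n)$ is bounded in $W^2_p(B(0,1))$, and $r_n$ and
$\theta_n$ are uniformly Lipschitz continuous on $B(0,2)$. Passing to a
subsequence, we may assume that on $B(0,1)$ we have $u_n\to u$ and
$\nabla u_n\to\nabla u$ in $L^p$ and a.e., that $r_n\to r$ and
$\theta_n\to\theta$ uniformly, and that $\Theta_n|u_n|^p\to0$ a.e. The limit
$u\not\equiv0$ solves
\begin{equation}\label{limit-eq}
\Delta u=r^{-2}e^{i\theta}u
\end{equation}
and is thus of class $C^2$. We fix a ball $U\subset B(0,1)$ on which $u$ has no
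zeros. Then $\Theta_n\to0$ a.e.\ in $U$.

\emph{Step 2.} Each summand in \eqref{Theta} tends to $0$ a.e.\ in $U$. The
third one shows that $|\theta|=\omega$ in $U$. As $\theta$ is continuous, we may
assume that $\theta=\omega$ in $U$, passing to the complex conjugates if
necessary. Then $\psi_n\to\psi_0$ and $\kappa_n\to\kappa_0$. The fourth summand
gives $|\nabla r_n|\to a$, and so $\nabla\psi_n\to0$ by \eqref{psi}. Formulas
\eqref{ids} and \eqref{constants} yield
\[
\frac{\alpha}{2\kappa_0}=\frac{2\nu}{q\cos^2\psi_0}=\frac{\nu}{\cos^2\psi_0}-\beta,
\qquad\nu\tan\psi_0=t.
\]
Using the first summand, then the second one, and then
$X_n=S_n-Y_n\tan\psi_n$, we deduce
\[
r_nS_n-\frac{\alpha}{2\kappa_0}\nabla r_n\to0,\qquad
r_nY_n-t\nabla r_n\to0,\qquad r_nX_n-\sigma\nabla r_n\to0.
\]
Hence the bounded sequence $(\nabla r_n)$ converges a.e.\ in $U$ to
$r\nabla u/(su)$, where $s=\sigma+it$. Its limit has to be $\nabla r$. We
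conclude that $|\nabla r|=a$ and $u=Cr^s$ in $U$ for a constant $C\ne0$. Since
$r=|u/C|^{1/\sigma}$, a bootstrap argument in \eqref{limit-eq} shows that $r$ is
smooth in $U$. Equations \eqref{limit-eq} and \eqref{parabola} now read
\[
s(s-1)a^2+s\,r\Delta r=e^{i\omega}=a^2s(s+k-2).
\]
So $d=r/a$ satisfies $|\nabla d|=1$ and $\Delta d=(k-1)/d$ in $U$.

\emph{Step 3.} Fix $x\in U$. Differentiating $|\nabla d|^2=1$ once, we see that
the integral curve of $\nabla d$ through $x$ is the line
$\lambda\mapsto x+\lambda\nabla d(x)$, on which $d=d(x)+\lambda$. A second
differentiation shows that along this line the Hessian $Q$ of $d$ solves
$Q'=-Q^2$. Thus $Q(\lambda)=Q(0)(I+\lambda Q(0))^{-1}$ for small $|\lambda|$. If
$\tau_1,\dots,\tau_N$ are the eigenvalues of $Q(0)$, taking traces we get
\[
\sum_{l=1}^N\frac{\tau_l}{1+\lambda\tau_l}=\frac{k-1}{d(x)+\lambda}.
\]
Both sides are rational in $\lambda$, so they agree identically. Every nonzero
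term on the left has one simple pole, with residue $1$. Comparing the residues
at $\lambda=-d(x)$, we find that $k-1$ is an integer, a contradiction.
\end{proof}

Our second main result says when Theorem~\ref{sep-thm} is optimal.

\begin{thm}\label{sharp-thm}
Assume that Hypothesis~$\ref{hyp}$ holds. Then, the following assertions hold.
\begin{enumerate}[(a)]
\item If $k$ is an integer, then $H$ is separated in $L^p(\R^N)$ for all
$V\in\V(\omega,\gamma)$ if and only if $\gamma<\Gamma$.
\item If $k$ is not an integer, then there is $\gamma>\Gamma$ such that $H$ is
separated in $L^p(\R^N)$ for all $V\in\V(\omega,\gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Theorem~\ref{sep-thm} and Proposition~\ref{example}, since
$\V(\omega,\gamma)$ increases with $\gamma$. For (b), we take $\gamma$ strictly
between $\Gamma$ and the number provided by Proposition~\ref{rigid}, and apply
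Lemmas~\ref{normal} and \ref{max-dom}.
\end{proof}

Together with Lemma~\ref{critical}(a), this gives the threshold announced in
the introduction.

\begin{cor}\label{main-cor}
Let $N\ge1$ and $0\le\omega<\pi$, and let $p=2$ or
$\max\{2,N\}\le p\le+\infty$. Then, $-\Delta+V$ is separated in $L^p(\R^N)$ for
every $V$ satisfying {\rm (A1)} and {\rm (A2)} if and only if
\[
\gamma<\Gamma_{\min\{N,p\}}(p,\omega).
\]
In particular, for accretive potentials and $p=2$, the exact condition is
$\gamma<\sqrt2$ if $N\ge2$, and $\gamma<2\cdot3^{-1/4}$ if $N=1$.
\end{cor}

\begin{rem}\label{real-rem}
Let $\omega=0$ and $2\le p<+\infty$. Then
\[
\Gamma_k^2=\frac{4p^2}{(p-1)\,k\,(2p-k)},
\]
the number $\min\{N,p\}$ is a critical dimension, and $\Gamma_p=2/\sqrt{p-1}$ is
the constant of \cite{Ok}. By Theorem~\ref{sharp-thm}, this constant is optimal
if $p\in\{2,\dots,N\}$. For $p>N$ the threshold is the larger number
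$\Gamma_N$, which tends to $\sqrt{2/N}$, and not to $0$, as $p\to+\infty$. For
non-integer $p<N$ the threshold is strictly larger than $\Gamma_p$. It is at
most $\Gamma_p(1-\frac1{4p^2})^{-1/2}$, as one sees from
Proposition~\ref{example} with an integer $k$ closest to $p$. We do not know
its exact value in this last case.
\end{rem}

\appendix
\section{A selection lemma for balls of variable radius}

The following elementary fact was used in the proof of Proposition~\ref{rigid}.
It is an averaged substitute for the Besicovitch type coverings by balls with a
Lipschitz radius which are employed in \cite{GLS,MPRS}.

\begin{lem}\label{select}
Let $\varrho:\R^N\to(0,+\infty)$ have Lipschitz constant at most $1/4$. Let
$g,h\ge0$ be measurable with $\int g\,dx=1$ and $\int h\,dx\le2$. Then, there
exists $x\in\R^N$ such that
\[
\int_{B(x,2\varrho(x))}h\,dy<3\cdot14^N\int_{B(x,\varrho(x))}g\,dy.
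\]
\end{lem}

\begin{proof}
Let $b_N$ be the volume of the unit ball. If $|x-y|<2\varrho(x)$, then
$\frac23\varrho(y)<\varrho(x)<2\varrho(y)$, and hence $|x-y|<4\varrho(y)$.
Fubini's theorem gives
\[
\int_{\R^N}\varrho(x)^{-N}\int_{B(x,2\varrho(x))}h\,dy\,dx\le2\cdot6^Nb_N.
\]
If $|x-y|<\frac12\varrho(y)$, then
$\frac78\varrho(y)<\varrho(x)<\frac98\varrho(y)$, and hence
$y\in B(x,\varrho(x))$. Therefore,
\[
\int_{\R^N}\varrho(x)^{-N}\int_{B(x,\varrho(x))}g\,dy\,dx\ge\Big(\frac49\Big)^Nb_N.
\]
Since $2\cdot6^N<3\cdot14^N(4/9)^N$, the asserted inequality cannot fail for
all $x$.
\end{proof}

\end{document}
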